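\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\OcF}{{\mathcal{O}_F}}
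\newcommand{\dfF}{\mathfrak{d}_F}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}
\title[Span of Diagonal Restrictions]{Span of Diagonal Restrictions on Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every modular form of weight $kd$ on a compact Shimura variety is the diagonal restriction of a form of weight $k$ over any totally real field of degree $d$, once $k$ exceeds a bound that is independent of the field, the level and the discriminant of the variety. On non-compact Shimura varieties, the restrictions span all but a small proportion of the space, again uniformly in the field. For the modular curve, where the question was raised by Bogo and Li, we determine the span of the restricted Hilbert theta functions exactly, for all fields and all weights above an absolute constant.
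\end{abstract}

\maketitle

\section{Introduction}

When $4 \mid k$, the space $M_k$ of modular forms of weight $k$ on $\SL_2(\Zb)$ is spanned by the theta functions of even unimodular lattices of rank $2k$. One can ask whether the lattices with real multiplication by a given field already suffice.

Let $F$ be a totally real field of degree $d$, with ring of integers $\OcF$, different $\dfF$ and discriminant $D_F$. We write $\alpha_1, \dots, \alpha_d$ for the real embeddings of a number or matrix $\alpha$ over $F$. Following \cite{BL}, we consider totally positive $\OcF$-lattices $(L, Q)$ that are even and unimodular for the form $\tr_{F/\Qb} Q$, and call them \emph{$\Zb$-unimodular}. We call $k \in \Nb$ \emph{admissible} if it is divisible by $4/\gcd(2,d)$. For such $k$, the lattices of rank $2k$ give Hilbert theta functions $\theta_L$ of parallel weight $k$ on $\SL_2(\OcF)$, whose span is denoted by $M^\theta_{F,k}$. With $f^\Delta(\tau) := f(\tau, \dots, \tau)$, Bogo and Li conjectured that
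\begin{equation}
  \label{eq:BL}
  (M^\theta_{F,k})^\Delta = M_{kd}
\end{equation}
for all $F$ and all admissible $k$, and proved this for $d = 2, 3$.

Theta functions of large rank span the Hilbert cusp forms (see Prop.\ \ref{prop:theta}). So \eqref{eq:BL} asks whether modular forms extend from the diagonal, and this question makes sense on every Shimura variety.

Let $G \subset \GL_N$ be a connected semisimple group over $\Qb$, and suppose that the symmetric space of the identity component $G(\Rb)^+$ is a Hermitian domain $\Dc \subset \Cb^n$ with $n \ge 1$. Fix a holomorphic automorphy factor $j$ on $G(\Rb)^+ \times \Dc$ such that $j^{-r}$ is the Jacobian determinant for some $r \in \Nb$. One can always take $r = 1$. The group
\begin{equation}
  \label{eq:GammaF}
  \Gamma_F := \{\gamma \in G(F) \cap \GL_N(\OcF) : \gamma_1, \dots, \gamma_d \in G(\Rb)^+\}
\end{equation}
acts on $\Dc^d$. For a subgroup $\Gamma \subset \Gamma_F$ of finite index, let $M_k(\Gamma) \supset S_k(\Gamma)$ be the spaces of modular forms and cusp forms for the factor $\prod_i j(\gamma_i, z_i)^k$. Diagonal restriction maps $S_k(\Gamma)$ to $M_{kd}(\Gamma \cap \Gamma_\Qb)$. Our main result is the following.

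\begin{thm}
  \label{thm:main}
  There is a constant $k_0$, depending only on $N$ and $r$, with the following property. If $\Gamma_\Qb \backslash \Dc$ is compact, then
  \begin{equation}
    \label{eq:main}
    S_k(\Gamma)^\Delta = M_{kd}(\Gamma \cap \Gamma_\Qb)
  \end{equation}
  for every totally real field $F$, every subgroup $\Gamma \subset \Gamma_F$ of finite index, and every $k \ge k_0$.
\end{thm}

For example, a single $k_0$ works for the compact Shimura curves over $\Qb$ of all discriminants and levels, and for all $F$. In the presence of cusps, we have an asymptotic version. For $G = \Sp_{2g}$ we take $j = \det(CZ+D)$, and write $M^{\theta, g}_{F,k}$ for the span of the genus $g$ theta functions of the $\Zb$-unimodular lattices of rank $2k$.

\begin{thm}
  \label{thm:asym}
  For any $G$ as above and $\ep > 0$, there is a constant $k_0$ such that
  $$
  \dim S_k(\Gamma_F)^\Delta \ge (1 - \ep) \dim M_{kd}(\Gamma_\Qb)
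  $$
  for every totally real field $F$ and every $k \ge k_0$. For $G = \Sp_{2g}$ and admissible $k \ge k_0$, the same bound holds for $\dim (M^{\theta,g}_{F,k})^\Delta$.
\end{thm}

The loss in Theorem \ref{thm:asym} does occur, and for the modular curve we can describe it completely. Let $T_n$ be the finite set of totally positive $\nu \in \dfF^{-1}$ of trace $n$. Denote by $\Rc_F \subset \Cb[[q]]$ the ring of all series
\begin{equation}
  \label{eq:RF}
  a(0) + \sum_{n \ge 1} q^n \sum_{\nu \in T_n} a(\nu), \qquad a(u^2 \nu) = a(\nu) \text{ for all } u \in \mathcal{O}_F^\times .
\end{equation}
These are the restrictions of formal Hilbert $q$-expansions.

\begin{thm}
  \label{thm:curve}
  There is an absolute constant $k_0$ such that
  $$
  (M^\theta_{F,k})^\Delta = M_{kd} \cap \Rc_F
  $$
  for every totally real field $F$ and every admissible $k \ge k_0$. The codimension $\delta_F$ of this space in $M_{kd}$ does not depend on $k$, and satisfies
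  \begin{equation}
    \label{eq:delta}
    d \cdot D_F^{-1/d} - 1 \le \delta_F \le k_0 d.
  \end{equation}
  It vanishes if and only if $T_1 \neq \emptyset$.
\end{thm}

In an infinite totally real class field tower \cite{GS64}, the quantity $D_F^{1/d}$ is constant, so $\delta_F$ grows linearly in $d$ and \eqref{eq:BL} fails. We have not computed the constants $k_0$. In particular, for a field with $T_1 \ne \emptyset$, our results do not decide \eqref{eq:BL} in the weights below $k_0$.

Spans of diagonal restrictions of Eisenstein series have been studied since the work of Kohnen and Zagier \cite{KZ84} (see also \cite{BL, Bra24}). Restriction to Shimura subvarieties has mostly been studied in cohomology and up to Hecke translates, as in \cite{CV98}. For one fixed embedded subvariety, surjectivity in large weight follows from ampleness. The point of the theorems above is that the weight stays bounded, while the dimension of the ambient variety and the weight $kd$ of the target do not, and that no auxiliary level is needed.

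To prove Theorem \ref{thm:main}, we show in section \ref{sec:height} that an integral matrix over a totally real field is rational as soon as its conjugates are, on average, close to being orthogonal. This is a stable form of Kitaoka's conjecture on scalar extensions of quadratic lattices \cite[Ch.\ 7]{Ki93}. We deduce it from the proof of that conjecture by Bartels and Malinin \cite{BM06} and from Breuillard's height gap theorem \cite{Br11}. The latter was used in a similar way for the arithmetic Margulis lemma of \cite{FHR}. It follows that the translates of the diagonal are far from each other, which we convert into surjectivity in section \ref{sec:Pet} by means of Poincar\'e series. The principle that a wide tube around a subvariety yields an extension theorem appears in the work of Hwang and To \cite{HT11}. The cusp of the modular curve is treated in the last section.

\section{Preliminary}
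\label{sec:prelim}

We first recall some facts about reproducing kernels (see \cite{FK90, Go58}). Let $B(z,w)$ be the Bergman kernel of $\Dc$. It has no zeros, so we can put $b := B^{1/r}$. Let $\dist$ and $\mu$ be the distance and the volume of the Bergman metric, and set
$$
\kappa(z,w) := \frac{|b(z,w)|}{b(z,z)^{1/2}\, b(w,w)^{1/2}}.
$$
This is a symmetric point-pair invariant. If $(t_i)$ is the vector-valued distance from $z$ to $w$, then $\kappa$ is a product of negative powers of the $\cosh t_i$. Hence $\log \kappa$ is Lipschitz in each variable, and there is $a > 0$ such that
\begin{equation}
  \label{eq:kappa}
  \kappa(z,w) \le \cosh(\dist(z,w))^{-a}, \qquad
  \int_\Dc \kappa(z,w)^{k_1} d\mu(w) < \infty \quad \text{for } k_1 := 2r.
\end{equation}
The integral does not depend on $z$.

The Petersson inner product in weight $k$ is taken with respect to the measure $b(z,z)^{-k} d\mu(z)$. For $k \ge k_1$, the space of square integrable holomorphic functions on $\Dc$ has reproducing kernel $c_k b(z,w)^k$, where $c_k > 0$ is a polynomial in $k$ of degree $n$.

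We extend $j, b, \kappa$ and $\mu$ multiplicatively to $\Dc^d$. Let $\bar\Gamma$ be the quotient of $\Gamma$ by the finite subgroup $Z$ that acts trivially on $\Dc^d$. If $k \ge k_1$ and $j^k$ is trivial on $Z$, then $S_k(\Gamma)$ is the space of square integrable holomorphic forms, and its reproducing kernel is the absolutely convergent series
\begin{equation}
  \label{eq:kernel}
  K_\Gamma(z,w) = c_k^d \sum_{\gamma \in \bar\Gamma} b(\gamma z, w)^k j(\gamma, z)^{-k}.
\end{equation}
After division by $b(z,z)^{k/2} b(w,w)^{k/2}$, the term of $\gamma$ has absolute value $c_k^d \kappa(\gamma z, w)^k$. We will bound the operators defined by parts of this series with Schur's test: if the integrals of the absolute value of a normalized kernel in the two variables are at most $A_1$ and $A_2$, then the operator has norm at most $\sqrt{A_1 A_2}$.

Up to conjugacy, $\GL_N(\Rb)$ has only finitely many connected semisimple subgroups. So all the constants above can be chosen in terms of $N$ and $r$ alone.

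The link with theta functions is the following well-known consequence of the doubling method. For $F = \Qb$ it is due to B\"ocherer \cite{Bo83}.

\begin{prop}
  \label{prop:theta}
  If $k > 2g+1$ is admissible, then $S_k(\Sp_{2g}(\OcF)) \subset M^{\theta,g}_{F,k}$.
\end{prop}

\begin{proof}
  There is a totally positive quadratic space $V$ over $F$ of dimension $2k$ that is split at every finite place. If $4 \mid k$, take copies of $E_8 \otimes F$. If $d$ is even, take copies of the quaternion algebra ramified exactly at the infinite places. Let $L \subset V$ be a lattice that is everywhere locally an orthogonal sum of hyperbolic planes $\OcF e \oplus \dfF^{-1} f$. All lattices $L_1, \dots, L_h$ in its genus are $\Zb$-unimodular.

  By the Siegel--Weil formula \cite{We65}, a weighted average of their theta functions of genus $2g$ is the Siegel Eisenstein series $E$ of weight $k$ whose section is spherical at all finite places. Therefore
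  $$
  E\smat{z}{0}{0}{-\bar w} = \sum_i m_i\, \theta_{L_i}(z) \overline{\theta_{L_i}(w)}, \qquad m_i > 0,
  $$
  with theta functions of genus $g$ on the right. Let $f$ be a cuspidal eigenform of the spherical Hecke algebra. By the pullback formula \cite{Ga84, GPSR87, Sh95}, integrating the left side against $f(w)$ gives $f(z)$ times a non-zero multiple of
  $$
  \frac{L(k-g, f, \mathrm{St})}{\zeta_F(k) \prod_{i=1}^g \zeta_F(2k-2i)}.
  $$
  Since $k - g > g+1$, the Euler product of the standard $L$-function converges absolutely and is not zero. So $f$ is a combination of the $\theta_{L_i}$, and such $f$ span the cusp forms.
\end{proof}

\section{Totally Real Matrices of Small Height}
\label{sec:height}

For a positive definite form $Q$ on $\Rb^N$, let $\|\cdot\|_Q$ be the associated operator norm. For $\beta \in \GL_N(\OcF)$ put
\begin{equation}
  \label{eq:hQ}
  h_Q(\beta) := \frac1d \sum_{i=1}^d \ell_Q(\beta_i), \qquad \ell_Q(x) := \log \max(\|x\|_Q, \|x^{-1}\|_Q).
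\end{equation}
Note that the same $Q$ is used at every place. The function $h_Q \ge 0$ is subadditive, is invariant under inversion and Galois conjugation, and does not change when $F$ is enlarged.

We will use three known results.
\begin{enumerate}[(A)]
\item (Breuillard \cite{Br11}.) There is $\ep_N > 0$ such that every finite set $S \subset \GL_N(\overline\Qb)$ of normalized height $\hat h(S) \le \ep_N$ generates a virtually solvable group. Here $\hat h(S) = \lim_m h(S^m)/m$, and $h(S)$ is the normalized sum over all places $v$ of $\log^+ \max_{s \in S} \|s\|_v$. For $S \subset \GL_N(\OcF)$, we clearly have $\hat h(S) \le \sum_{s \in S} h_Q(s)$.
\item (Jordan, Mal'cev, Platonov; see \cite[Ch.\ 3 and 10]{We73}.) There is $J = J(N)$ such that every virtually solvable subgroup of $\GL_N(\Cb)$ has a triangularizable subgroup of index at most $J$.
\item (Bartels--Malinin \cite{BM06}.) If $F/\Qb$ is totally real and Galois, then every finite subgroup of $\GL_N(\OcF)$ that is stable under $\Gal(F/\Qb)$ is contained in $\GL_N(\Zb)$.
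\end{enumerate}

\begin{prop}
  \label{prop:gap}
  Let $H \subset \GL_N$ be an algebraic subgroup over $\Qb$, and $\Qc$ a set of positive definite forms on $\Rb^N$. Suppose that
  \begin{enumerate}[\upshape(a)]
  \item $H$ has no non-trivial unipotent subgroup defined over $\Qb$, or
  \item $\Qc$ is compact.
  \end{enumerate}
  Then there is $\ep > 0$ such that, for any totally real $F$ and any $Q \in \Qc$, every $\beta \in H(F) \cap \GL_N(\OcF)$ with $h_Q(\beta) < \ep$ lies in $\GL_N(\Zb)$. In case {\upshape(a)}, $\ep$ depends only on $N$.
\end{prop}

\begin{proof}
  We can assume that $F \subset \Rb$ is Galois. Below, ``small'' means smaller than a positive constant depending on $N$, and in case (b) also on $\Qc$. The first three steps show that $\beta$ has finite order if $h_Q(\beta)$ is small.

  \emph{Step 1.} Let $\alpha := \beta^{J!}$, so that $h_Q(\alpha)$ is small too. Choose at most $N^2$ Galois conjugates of $\alpha$ whose $F$-span contains all the others. By (A) and (B), the corresponding conjugates of $\beta$ generate a group with a triangularizable subgroup of index at most $J$. This subgroup contains all $J!$-th powers. Hence the $F$-algebra generated by all conjugates of $\alpha$ is triangularizable over $\Cb$.

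  Being Galois stable, this algebra has the form $A \otimes F$ for a subalgebra $A \subset M_N(\Qb)$. If $\mathfrak r$ is the radical of $A$, then $A/\mathfrak r$ is a product of number fields of total degree at most $N$. Let $E \subset \Cb$ be the compositum of their normal closures. Then $[E:\Qb] \le N!$, and the eigenvalues of $\alpha$ lie in $EF$.

  \emph{Step 2.} We show that the eigenvalues of $\alpha$ are roots of unity, by an argument in the spirit of Schinzel and Garza \cite{Sc73, Ga07}. Let $\lambda$ be an eigenvalue and $u := \lambda \bar\lambda$, which is a unit. Complex conjugation is trivial on $F$, so it commutes with $\Gal(EF/E)$. Therefore $\sigma(u)$ is real for a proportion $\vartheta \ge 1/N!$ of all $\sigma \in \Gal(EF/\Qb)$.

  Put $t_\sigma := |\log|\sigma(u)||$. Since $\sigma(\lambda)$ and $\sigma(\bar\lambda)$ are eigenvalues of $\sigma(\alpha)$, the mean $t$ of the $t_\sigma$ is at most $2h_Q(\alpha)$. We have $|\sigma(u - u^{-1})| \le 2e^{t_\sigma}$ for all $\sigma$, and $|\sigma(u - u^{-1})| \le 2 t_\sigma e^{t_\sigma}$ when $\sigma(u)$ is real. If $u \neq 1$, then $u - u^{-1}$ is a non-zero algebraic integer, and Jensen's inequality gives
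  $$
  0 \le \log 2 + t + \vartheta \log(t/\vartheta).
  $$
  This is false for small $t$, so $|\lambda| = 1$. The same holds for every conjugate of $\alpha$, and the claim follows from Kronecker's theorem.

  \emph{Step 3.} Filter $\Zb^N$ by its intersections with the subspaces $\mathfrak r^i \Qb^N$, and let $\Lambda \cong \Zb^N$ be the associated graded lattice. The conjugates of $\alpha$ act on $\Lambda \otimes \OcF$ through the commutative semisimple algebra $(A/\mathfrak r) \otimes F$. By Step 2, they generate a finite Galois stable group there, which lies in $\GL(\Lambda)$ by (C). By Minkowski's lemma, its order divides $m := |\GL_N(\Zb/3\Zb)|$.

  Hence $v := \alpha^m$ and its conjugates act trivially on $\Lambda \otimes \OcF$. The Zariski closure of the group they generate is a unipotent subgroup of $H$ defined over $\Qb$. In case (a), this gives $v = 1$.

  In case (b), we use the Hilbert--Schmidt norm attached to $Q$. As $v_i$ has trace $N$,
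  $$
  \|v_i - 1\|_{\mathrm{HS}}^2 = \|v_i\|_{\mathrm{HS}}^2 - N \le 2N \ell_Q(v_i)\, e^{2\ell_Q(v_i)}.
  $$
  The entries of a matrix are at most $C$ times this norm, with $C$ depending on $\Qc$. If $v \ne 1$, some entry of $v - 1$ is a non-zero element of $\OcF$. Taking its norm and using the inequality of arithmetic and geometric means, we get $1 \le 2NC^2 h_Q(v) e^{2h_Q(v)}$. This is false for small $h_Q(v)$. So $v = 1$ in both cases, and $\beta$ has finite order.

  \emph{Step 4.} Let $S$ be the set of conjugates of $\beta$. After shrinking $\ep$, the previous steps show that every word of length at most $8J$ in $S \cup S^{-1}$ has finite order.

  We claim that any $N^2+1$ elements of $S$ generate a finite group. By (A) and (B), this group has a triangularizable subgroup of index at most $J$, which is generated by words of length at most $2J$. These generators have finite order. Their commutators are unipotent and of finite order, hence trivial. This proves the claim.

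  Now choose $S_0 \subset S$ with at most $N^2$ elements and the same linear span as $S$. Let $P_0$ be the matrix of a positive definite form invariant under $S_0$. For $s \in S$, let $P_s$ be the matrix of one that is invariant under $S_0 \cup \{s\}$. Then $P_s^{-1} P_0$ commutes with $S_0$, hence with $s$, and so $s$ preserves $P_0$. Thus the group generated by $S$ is bounded in $\GL_N(\Rb)$. It is also Galois stable and has integral entries, so it is finite. By (C), it lies in $\GL_N(\Zb)$.
\end{proof}

From now on, $\Omega \subset \Dc$ is a closed $\Gamma_\Qb$-invariant set such that $\Gamma_\Qb \backslash \Omega$ is compact. When $\Gamma_\Qb \backslash \Dc$ is compact, we take $\Omega = \Dc$ and call this the \emph{compact case}. All constants may depend on $G$, $j$ and $\Omega$, but never on $F$, $\Gamma$ or $k$. \emph{In the compact case, they depend only on $N$ and $r$.} We write $z^\Delta := (z, \dots, z) \in \Dc^d$.

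\begin{cor}
  \label{cor:collar}
  There are constants $\rho, \rho_1 > 0$ such that
  $$
  \frac1d \sum_{i=1}^d \dist(z, \gamma_i w) \ge \rho, \qquad \kappa(z^\Delta, \gamma w^\Delta) \le e^{-\rho_1 d}
  $$
  for all $z, w \in \Omega$ and $\gamma \in \Gamma_F - \Gamma_\Qb$.
\end{cor}

\begin{proof}
  Choose a $G(\Rb)^+$-equivariant map $z \mapsto Q_z$ from $\Dc$ to the positive definite forms on $\Rb^N$. Set
  $$
  \beta := \smat{0}{\gamma}{\gamma^{-1}}{0} \in \GL_{2N}(\OcF), \qquad Q := Q_z \oplus Q_w.
  $$
  The Cartan decomposition gives $\ell_Q(\beta_i) \le C \dist(z, \gamma_i w)$. Let $H \subset \GL_{2N}$ be generated by $G \times G$ and $\smat0110$.

  In the compact case, $H$ satisfies condition (a) of Prop.\ \ref{prop:gap} by Godement's criterion. In general, we can multiply $\gamma$ on both sides by elements of $\Gamma_\Qb$ and assume that $z$ and $w$ lie in a fixed compact set, so that (b) holds. Since $\beta$ is not rational, the first bound follows. The second follows from it by \eqref{eq:kappa} and the convexity of $\log\cosh$.
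\end{proof}

\section{Petersson Inner Product Estimates}
\label{sec:Pet}

We call a quantity \emph{negligible} if there are constants $c > 0$ and $k_0$ such that it is at most $e^{-ckd}$ for all $F$, $\Gamma$ and $k \ge k_0$. A negligible quantity remains so after multiplication by $(Ck)^{Cd}$, and in particular by $c_k^d$ or $c_{kd}$.

\begin{lemma}
  \label{lemma:pack}
  There is a constant $C$ such that for all $x \in \Dc^d$,
  $$
  \sum_{\gamma \in \Gamma_F/\Gamma_\Qb} \int_\Omega \kappa(x, \gamma w^\Delta)^{k_1} d\mu(w) \le C^d.
  $$
\end{lemma}

\begin{proof}
  Let $B_w \subset \Dc$ be the ball of radius $\rho/3$ around $w$, and $V$ its volume. As $\log \kappa$ is Lipschitz, we have $\kappa(x, \gamma w^\Delta)^{k_1} \le C_1^d \kappa(x, y)^{k_1}$ for all $y \in \gamma(B_w^d)$. We average this over $y$, and then sum over $\gamma$ and integrate over $w$. By Cor.\ \ref{cor:collar}, a given $y$ occurs for at most one coset $\gamma\Gamma_\Qb$, and then for a set of $w$ of volume at most $V$. So the left side is at most
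  $$
  C_1^d\, V^{1-d} \int_{\Dc^d} \kappa(x,y)^{k_1} d\mu(y),
  $$
  and we conclude by \eqref{eq:kappa}.
\end{proof}

Let $\Gamma \subset \Gamma_F$ have finite index and put $\Gamma' := \Gamma \cap \Gamma_\Qb$. By Cor.\ \ref{cor:collar}, the group $Z$ from section \ref{sec:prelim} lies in $\Gamma'$, so it is also the kernel of the action of $\Gamma'$ on $\Dc$. If the factor of weight $kd$ is non-trivial on $Z$, then $M_{kd}(\Gamma') = 0$ and there is nothing to prove. We exclude this case.

Let $\mathcal L$ be the Hilbert space of measurable functions on $\Omega$ that have weight $kd$ for $\Gamma'$ and are square integrable on $\Gamma' \backslash \Omega$. Denote its inner product by $\langle \cdot, \cdot \rangle_\Omega$. We compare the two operators
\begin{equation}
  \label{eq:R}
  \begin{aligned}
    R &: S_k(\Gamma) \to \mathcal L, & f &\mapsto \lambda f^\Delta|_\Omega, \qquad \lambda := (c_{kd}/c_k^d)^{1/2},\\
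    R_0 &: S_{kd}(\Gamma') \to \mathcal L, & f &\mapsto f|_\Omega.
  \end{aligned}
\end{equation}

\begin{prop}
  \label{prop:Pet}
  The operator norm of $RR^* - R_0R_0^*$ is negligible.
\end{prop}

\begin{proof}
  By \eqref{eq:kernel}, the kernel of $RR^*$ is
  $$
  \lambda^2 K_\Gamma(z^\Delta, w^\Delta) = c_{kd} \sum_{\gamma \in \bar\Gamma} \prod_{i=1}^d b(\gamma_i z, w)^k j(\gamma_i, z)^{-k}.
  $$
  The terms with $\gamma \in \Gamma'$ add up to the reproducing kernel of $S_{kd}(\Gamma')$, which is the kernel of $R_0R_0^*$. To the other terms we apply Schur's test. The set $\Gamma/\Gamma'$ injects into $\Gamma_F/\Gamma_\Qb$. So after unfolding, both integrals in the test are at most
  $$
  c_{kd} \sup_{z \in \Omega} \sum_{\substack{\gamma \in \Gamma_F/\Gamma_\Qb\\ \gamma \notin \Gamma_\Qb}} \int_\Omega \kappa(z^\Delta, \gamma w^\Delta)^k d\mu(w)
  \le c_{kd}\, e^{-\rho_1 (k-k_1) d}\, C^d,
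  $$
  by Cor.\ \ref{cor:collar} and Lemma \ref{lemma:pack}. This is negligible.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:asym}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Here $\Omega = \Dc$, and $R_0R_0^*$ is the orthogonal projection of $\mathcal L$ onto $M_{kd}(\Gamma')$. The image of $R$ lies in this subspace. By Prop.\ \ref{prop:Pet}, the restriction of $RR^*$ to $M_{kd}(\Gamma')$ differs from the identity by an operator of norm less than $1$ when $k \ge k_0(N,r)$. It is therefore invertible, and $R$ maps onto $M_{kd}(\Gamma')$.
\end{proof}

\begin{rmk}
  The proof also gives the size of the diagonal periods. If $\{f_i\}$ is an orthonormal basis of $S_k(\Gamma)$ and $f \in M_{kd}(\Gamma')$, then in the compact case
  $$
  \sum_i |\langle f_i^\Delta, f \rangle|^2 = \frac{c_k^d}{c_{kd}} \big(1 + O(e^{-ckd})\big) \langle f, f \rangle.
  $$
\end{rmk}

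\begin{proof}[Proof of Theorem \ref{thm:asym}]
  Take $\Gamma = \Gamma_F$, put $K := kd$, and choose $\Omega$ such that
  $$
  \vol(\Gamma_\Qb \backslash \Omega) \ge (1 - \ep/2) \vol(\Gamma_\Qb \backslash \Dc).
  $$
  The operator $R_0$ depends only on $K$. Applying dominated convergence to \eqref{eq:kernel} for $\Gamma_\Qb$, we find that
  $$
  \tr(R_0R_0^*) = c_K \big(\vol(\Gamma_\Qb \backslash \Omega) + o(1)\big) \qquad (K \to \infty).
  $$
  On the other hand, $\dim M_K(\Gamma_\Qb) \le c_K(\vol(\Gamma_\Qb \backslash \Dc) + o(1))$ by the proportionality theorem \cite{Mu77} (see also \cite{Ta82}).

  Let $\eta := \|RR^* - R_0R_0^*\|$. The rank of $R$ is at least the number of eigenvalues of $R_0R_0^*$ that exceed $\eta$. These eigenvalues are at most $1$, so
  $$
  \dim S_k(\Gamma_F)^\Delta \ge \tr(R_0R_0^*) - \eta \dim M_K(\Gamma_\Qb).
  $$
  As $\eta$ is negligible and $K \ge k$, this proves the first claim. The second follows from Prop.\ \ref{prop:theta}.
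\end{proof}

\section{Proof of Theorem \ref{thm:curve}}
\label{sec:cusp}

Now let $G = \SL_2$ and $\Gamma = \SL_2(\OcF)$. Let $k$ be even and $K := kd$. After rescaling $b$ and $\mu$, we have
$$
b(z,w) = \frac{2i}{z - \bar w}, \qquad d\mu = \frac{dx\,dy}{y^2}, \qquad c_k = \frac{k-1}{4\pi}.
$$
Let $\mathcal F$ be the part of the standard fundamental domain of $\SL_2(\Zb)$ where $y \le 64$, and let $\Omega$ be its orbit. All constants in this section are absolute.

The translates of the diagonal come close to each other near the cusp, so Prop.\ \ref{prop:Pet} gives no control of the first Fourier coefficients. We will prescribe these directly on the Hilbert modular form. Put
$$
n_0 := \frac{K}{128\pi}, \qquad
W := \{f \in S_K(\SL_2(\Zb)) : \mathrm{ord}_\infty f > n_0\},
$$
and let $\Sc$ be the set of all $u^2 \nu$ with $u \in \mathcal{O}_F^\times$ and $\nu \in T_n$ for some $1 \le n \le n_0$. It is a finite union of \emph{orbits} under the squares of units, and
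\begin{equation}
  \label{eq:lownorm}
  \Nm(\nu)^{1/d} \le n_0/d \qquad \text{for } \nu \in \Sc.
\end{equation}
For totally positive $\nu$, set $\xi(\nu) := \tr(\nu)/(d\, \Nm(\nu)^{1/d}) \ge 1$.

\begin{lemma}
  \label{lemma:count}
  There is a constant $C$ such that the following hold.
  \begin{enumerate}[\upshape(1)]
  \item $|T_n| \le \sqrt{D_F}\, (Cn/d)^d$ for $n \ge d$.
  \item The sum of $\xi(\nu)^{-2d}$ over any orbit is at most $C^d$.
  \item If $\nu \in \Sc$ and $\tr(\nu) > n_0$, then $\xi(\nu) \ge \sqrt5/2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $t_1, \dots, t_d > 0$ have product $1$, then the open unit cubes centered at the points $(t_i \alpha_i)_i$ with $\alpha \in \OcF$ are disjoint, because non-zero integers have norm at least $1$ in absolute value.

  (1) The function $\psi(x) = 1/\cosh(\pi x)$ is its own Fourier transform. With $X := n/d \ge 1$, Poisson summation and the disjointness of the cubes give
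  $$
  e^{-\pi d} |T_n| \le \sum_{\nu \in \dfF^{-1}} \prod_i \psi(\nu_i/X)
  = \sqrt{D_F}\, X^d \sum_{\alpha \in \OcF} \prod_i \psi(X\alpha_i) \le \sqrt{D_F}\, (C_1X)^d.
  $$

  (2) Take $t_i^2 = \nu_i/\Nm(\nu)^{1/d}$. Then $\xi(u^2\nu) \le X$ says that $(t_iu_i)_i$ lies in the ball of radius $\sqrt{Xd}$. Comparing volumes, we see that there are at most $(C_2X)^{d/2}$ such units for $X \ge 1$. Now sum over dyadic ranges of $X$.

  (3) Choose a unit $u$ with $\tr(u^2\nu) \le n_0 < \tr(\nu)$. Then $u - u^{-1}$ is a non-zero element of $\OcF$, and H\"older's inequality gives
  $$
  \Nm(1+u^2)^2 = \prod_i \big(4 + (u_i - u_i^{-1})^2\big) \ge 5^d.
  $$
  Hence $\sqrt5\, \Nm(\nu)^{1/d} \le \Nm(\nu + u^2\nu)^{1/d} \le 2\, \tr(\nu)/d$.
\end{proof}

We write $a_h(\nu)$ for the Fourier coefficients at $\infty$ of a Hilbert modular form $h$.

\begin{prop}
  \label{prop:cusp}
  There is a constant $k_0$ such that the following holds for all $F$ and all even $k \ge k_0$. Given a function $a : \Sc \to \Cb$ that is constant on orbits, and $f_0 \in S_K(\SL_2(\Zb))$, there is $h \in S_k(\Gamma)$ with
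  $$
  a_h(\nu) = a(\nu) \ \text{ for all } \nu \in \Sc, \qquad \langle h^\Delta - f_0, f \rangle_\Omega = 0 \ \text{ for all } f \in W.
  $$
\end{prop}

\begin{proof}
  Let $\Gamma_\infty \subset \Gamma$ be the subgroup of upper triangular matrices and
  $$
  U := \{z \in \Hb^d : \Nm(\mathrm{Im}\, z) > 16^d\}.
  $$
  We will use the two elementary bounds
  \begin{align}
    \Nm(\mathrm{Im}\, \gamma z) &\le \Nm(\mathrm{Im}\, z)^{-1} && \text{for } \gamma \in \Gamma - \Gamma_\infty, \label{eq:ht}\\
    \kappa(z,w) &\le 2^{-d/2} && \text{for } \Nm(\mathrm{Im}\, z) \le 2^d,\ w \in U. \label{eq:far}
  \end{align}
  The second one comes from $\kappa(z_i, w_i) \le 2(\mathrm{Im}\, z_i/\mathrm{Im}\, w_i)^{1/2}$. By the first, $\Gamma_\infty \backslash U$ injects into $\Gamma \backslash \Hb^d$. We write $\langle \cdot, \cdot \rangle_U$ for the Petersson integral over it.

  Let $\phi = \sum_{\nu \in \Sc} a_\phi(\nu) \ebf(\tr(\nu z))$, where $\ebf(x) := e^{2\pi i x}$ and $a_\phi$ is constant on orbits. For $h \in S_k(\Gamma)$, unfolding gives
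  \begin{equation}
    \label{eq:unfold}
    \begin{split}
    \langle h, \phi \rangle_U &= \sum_{\text{orbits}} p(\nu)\, \omega(\nu)\, a_h(\nu) \overline{a_\phi(\nu)}, \\
    \omega(\nu) &:= \sqrt{D_F}\, \prod_{i=1}^d \frac{(k-2)!}{(4\pi\nu_i)^{k-1}}.
    \end{split}
  \end{equation}
  Here $p(\nu)$ is the probability that a product of $d$ independent gamma variables of shape $k-1$ exceeds $(64\pi)^d \Nm(\nu)$. By \eqref{eq:lownorm}, this threshold is at most $(k/2)^d$. For large $k$, each variable exceeds $k/2$ with probability at least $1/2$, so $2^{-d} \le p(\nu) \le 1$.

  Let $P_\phi \in S_k(\Gamma)$ represent the functional \eqref{eq:unfold}. For $f \in W$, the functional $h \mapsto \lambda \langle h^\Delta, f \rangle_\Omega$ is represented by $P_f := R^*R_0 f$. The proposition says that all these functionals are independent, that is, $P_\phi + P_f = 0$ only if $\phi = 0$ and $f = 0$. This follows from the three estimates
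  \begin{equation}
    \label{eq:three}
    \begin{gathered}
    \|P_\phi\|^2 \ge (2^{-d} - \eta) \|\phi\|_U^2, \qquad
    \|P_f\|^2 \ge (\tfrac14 - \eta) \|f\|^2, \\
    |\langle P_\phi, P_f \rangle| \le \eta \|\phi\|_U \|f\|,
    \end{gathered}
  \end{equation}
  with $\eta$ negligible, which we now prove.

  \emph{The first estimate.} The form $P_\phi$ is the integral of $K_\Gamma$ against $\phi$ over $\Gamma_\infty \backslash U$. The terms of \eqref{eq:kernel} with $\gamma \in \Gamma_\infty$ form the reproducing kernel of $\Gamma_\infty \backslash \Hb^d$, and contribute
  $$
  \phi' := \sum_{\nu \in \Sc} p(\nu) a_\phi(\nu) \ebf(\tr(\nu z)).
  $$
  By the bounds on $p(\nu)$, we have
  \begin{equation}
    \label{eq:phi'}
    2^{-d} \|\phi\|_U^2 \le \langle \phi', \phi \rangle_U = \sum_{\text{orbits}} \omega(\nu) |a_{\phi'}(\nu)|^2 \le \|\phi\|_U^2.
  \end{equation}
  For $z, w \in U$ and $\gamma \notin \Gamma_\infty$, the bounds \eqref{eq:ht} and \eqref{eq:far} give $\kappa(\gamma z, w) \le 2^{-d/2}$. By Schur's test and \eqref{eq:kappa}, these terms define an operator on $L^2(\Gamma_\infty \backslash U)$ of norm at most
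  \begin{equation}
    \label{eq:err}
    c_k^d\, 2^{-(k-k_1)d/2}\, C^d,
  \end{equation}
  which is negligible. Since $\|P_\phi\|^2 = \langle P_\phi, \phi \rangle_U$, the first estimate follows.

  \emph{The second estimate.} For $n > n_0$, the substitution $y \mapsto 2y$ gives
  $$
  \int_{64}^\infty y^{K-2} e^{-4\pi ny} dy \le 2^{K-1} e^{-128\pi n} \int_{32}^\infty y^{K-2} e^{-4\pi ny} dy,
  $$
  and the factor in front is at most $1/2$. Hence $\|R_0f\|^2 \ge \frac12 \|f\|^2$ for $f \in W$, and so $\|R_0^*R_0f\| \ge \frac12 \|f\|$. Now apply Prop.\ \ref{prop:Pet} to $\|P_f\|^2 = \langle RR^*R_0f, R_0f \rangle_\Omega$.

  \emph{The third estimate.} We have $\langle P_\phi, P_f \rangle = \lambda \langle P_\phi^\Delta, f \rangle_\Omega$, which is an integral over $\tau = x + iy \in \mathcal F$. The bound \eqref{eq:far} applies to $z = \gamma\tau^\Delta$, unless $\gamma \in \Gamma_\infty$ and $y > 1$. The terms to which it applies define an operator from $L^2(\Gamma_\infty \backslash U)$ to $\mathcal L$. Its norm is again bounded by \eqref{eq:err}, as we see from Schur's test, using \eqref{eq:kappa} in one variable and Lemma \ref{lemma:pack} in the other. Since $\lambda \le \sqrt K$ for large $k$, these terms are negligible.

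  What remains is $\lambda$ times the inner product of $(\phi')^\Delta = \sum_n b_n q^n$ with $f$ over the strip $1 < y \le 64$. Only the $n > n_0$ contribute to it. So it is at most $\Sigma^{1/2} \|f\|$ in absolute value, where
  $$
  \Sigma := \lambda^2 \sum_{n > n_0} \frac{(K-2)!}{(4\pi n)^{K-1}} |b_n|^2, \qquad
  |b_n|^2 \le |T_n| \sum_{\nu \in T_n \cap \Sc} |a_{\phi'}(\nu)|^2.
  $$
  Let $\nu \in T_n \cap \Sc$ with $n > n_0$. We can assume that $n_0 \ge d$. We have $n \le K\xi(\nu)$ by \eqref{eq:lownorm}, and $K! \le d^K k!^d$ by the multinomial theorem. Together with Lemma \ref{lemma:count}(1), this gives
  \begin{align*}
  \frac{\lambda^2 (K-2)!\, |T_n|}{(4\pi n)^{K-1}\, \omega(\nu)}
  &= \frac{(K-1)!}{(k-1)!^d} \cdot \frac{|T_n|}{\sqrt{D_F}} \cdot \frac{\Nm(\nu)^{k-1}}{n^{K-1}}\\
  &\le \frac nK (Ck)^d\, \xi(\nu)^{-(k-1)d}
  \le (Ck)^d\, \xi(\nu)^{-(k-2)d}.
  \end{align*}
  We sum over each orbit with parts (2) and (3) of the lemma, and then over the orbits with \eqref{eq:phi'}. The result is
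  $$
  \Sigma \le (C^2k)^d\, (2/\sqrt5)^{(k-4)d}\, \|\phi\|_U^2.
  $$
  The factor in front is negligible. This proves \eqref{eq:three} and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
  It is clear that $(M^\theta_{F,k})^\Delta \subset M_K \cap \Rc_F$. Conversely, suppose that $f_0 \in M_K$ agrees with a series \eqref{eq:RF} in all coefficients of index $n \le n_0$. After subtracting a multiple of one theta function, we can assume that the constant term is zero. Let $h$ be the cusp form given by Prop.\ \ref{prop:cusp}. Then $h^\Delta - f_0$ lies in $W$, and is orthogonal to $W$ for the positive definite form $\langle \cdot, \cdot \rangle_\Omega$. Hence $f_0 = h^\Delta$, and $h \in M^\theta_{F,k}$ by Prop.\ \ref{prop:theta}. This proves the first claim, and shows that $W \subset \Rc_F$.

  The space $M_K$ contains a form of each vanishing order from $0$ to $K/12 - 2$, and $K/12 - 2 \ge 2n_0 + 2$ for large $k$. So the ring $\Rc_F$ contains a series of each order in $(n_0, 2n_0+2]$, and hence of each order greater than $n_0$. It is also $q$-adically closed, being the continuous linear image of a product of copies of $\Cb$. Therefore it contains every series of order greater than $n_0$, and $M_K + \Rc_F = \Cb[[q]]$. It follows that
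  $$
  \delta_F = \dim \Cb[[q]]/\Rc_F \le n_0.
  $$
  This does not depend on $k$, and the least admissible $k \ge k_0$ gives the upper bound in \eqref{eq:delta}. The lower bound holds because every totally positive $\nu \in \dfF^{-1}$ has $\tr(\nu) \ge d\, \Nm(\nu)^{1/d} \ge d \cdot D_F^{-1/d}$.

  Finally, if $T_1 = \emptyset$ then $q \notin \Rc_F$. If $\nu \in T_1$ and $n \ge 1$, then the traces in the orbit of $n\nu$ are positive multiples of $n$. So this orbit gives an element of $\Rc_F$ of order exactly $n$, and $\Rc_F = \Cb[[q]]$.
\end{proof}

\begin{rmk}
  For the sextic field of discriminant $453789$, Bogo and Li computed that the restricted Eisenstein series of weight $2$ has no term in $q^1$ \cite[section 6]{BL}. Up to a non-zero factor, this coefficient is a sum of positive numbers over $T_1$. So $T_1 = \emptyset$, and \eqref{eq:BL} fails for this field in every admissible weight.
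\end{rmk}

\begin{thebibliography}{GPSR87}

\bibitem[BM06]{BM06} H.-J. Bartels and D. A. Malinin, \emph{Finite Galois stable subgroups of $\GL_n$}, in: Noncommutative algebra and geometry, Lect. Notes Pure Appl. Math. 243, Chapman \& Hall/CRC, 2006, 1--22.

\bibitem[B\"o83]{Bo83} S. B\"ocherer, \emph{\"Uber die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen}, Math. Z. 183 (1983), 21--46.

\bibitem[BL22]{BL} G. Bogo and Y. Li, \emph{Span of restriction of Hilbert theta functions}, arXiv:2207.10922.

\bibitem[Bra24]{Bra24} R. Branchereau, \emph{Kudla--Millson lift of toric cycles and restriction of Hilbert modular forms}, arXiv:2401.16996.

\bibitem[Bre11]{Br11} E. Breuillard, \emph{A height gap theorem for finite subsets of $\GL_d(\overline\Qb)$ and nonamenable subgroups}, Ann. of Math. 174 (2011), 1057--1110.

\bibitem[CV98]{CV98} L. Clozel and T. N. Venkataramana, \emph{Restriction of the holomorphic cohomology of a Shimura variety to a smaller Shimura variety}, Duke Math. J. 95 (1998), 51--106.

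\bibitem[FK90]{FK90} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.

\bibitem[FHR22]{FHR} M. Fraczyk, S. Hurtado and J. Raimbault, \emph{Topological complexity of arithmetic locally symmetric spaces}, preprint, 2022.

\bibitem[Gar84]{Ga84} P. Garrett, \emph{Pullbacks of Eisenstein series; applications}, in: Automorphic forms of several variables, Progr. Math. 46, Birkh\"auser, 1984, 114--137.

\bibitem[Gar07]{Ga07} J. Garza, \emph{On the height of algebraic numbers with real conjugates}, Acta Arith. 128 (2007), 385--389.

\bibitem[GPSR87]{GPSR87} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[God58]{Go58} R. Godement, expos\'es in \emph{Fonctions automorphes}, S\'eminaire Henri Cartan 10 (1957/58).

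\bibitem[GS64]{GS64} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem[HT11]{HT11} J.-M. Hwang and W.-K. To, \emph{Buser--Sarnak invariant and projective normality of abelian varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011, 157--170.

\bibitem[Kit93]{Ki93} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Math. 106, 1993.

\bibitem[KZ84]{KZ84} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[Mum77]{Mu77} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977), 239--272.

\bibitem[Sch73]{Sc73} A. Schinzel, \emph{On the product of the conjugates outside the unit circle of an algebraic number}, Acta Arith. 24 (1973), 385--399.

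\bibitem[Shi95]{Sh95} G. Shimura, \emph{Eisenstein series and zeta functions on symplectic groups}, Invent. Math. 119 (1995), 539--584.

\bibitem[Tai82]{Ta82} Y.-S. Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. 68 (1982), 425--439.

\bibitem[Weh73]{We73} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem[Wei65]{We65} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965), 1--87.

\end{thebibliography}
\end{document}
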